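\documentclass[reqno]{amsart}

\usepackage{hyperref}
\usepackage{amssymb}

\newcommand{\gene}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\trib}{\mathcal{F}}
\newcommand{\etiq}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\dimP}{\dim_{\mathrm{P}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The possible laws of the dimension of a tree-indexed Markov fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the distribution of the Hausdorff dimension of the random fractals generated by a tree-indexed Markov chain with an arbitrary state space and generation-dependent transitions. With one living state, A.~Durand proved that the dimension is constant whenever the set is nonempty. We show that two living states can produce infinitely many values. The dimension nevertheless remains discrete: a probability measure is the law of the Hausdorff dimension for some finite-state chain if and only if it is purely atomic and the locations of its positive atoms have a finite sum. The packing dimension, in contrast, can have any law.
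\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper deals with random fractals whose construction has memory and whose rules change from one generation to the next. We compute the law of their Hausdorff dimension and identify all the laws that can occur. We first recall what is known and describe the model.

\medskip

In the random recursive constructions of K.~Falconer \cite{Fal86}, S.~Graf \cite{Graf}, R.D.~Mauldin and S.~Williams \cite{MW}, all the pieces are subdivided independently and according to one fixed law. When the limit set is nonempty, its dimension is almost surely constant. The standard example is Mandelbrot's fractal percolation, surveyed in \cite{KT}.

This conclusion persists under two kinds of generalization. The subdivision of a piece may depend on its ancestors, as in the works of L.~Olsen \cite{Olsen} and of A.~Dryakhlov and A.~Tempelman \cite{DT}; see also S.~Troscheit \cite{Tro} for graph-directed systems with randomly chosen graphs. Alternatively, it may depend in an arbitrary way on the generation, as in the work of Y.-Y.~Liu, Z.-Y.~Wen and J.~Wu \cite{LWW}.

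A.~Durand \cite{Dur} introduced a framework suited to both kinds of dependence. The pieces are selected by a tree-indexed Markov chain, in a sense close to that of I.~Benjamini and Y.~Peres \cite{BP}, whose transitions vary with the generation. His motivation came from random wavelet series \cite{Dur08}. His chain has only two states, one of which contributes to the fractal, and he proved that the dimension then takes at most one value other than $-\infty$. A single contributing state retains no information about the ancestors of a piece. Here we remove this restriction.

\medskip

Let $(m_j)_{j\geq 0}$ be integers with $2\leq m_j\leq m$, and let $\etiq$ be the tree of all words $u=u_1\ldots u_j$ with $1\leq u_i\leq m_{i-1}$. We write $\gene{u}=j$ for the generation of $u$, $\pi(u)$ for its father and $\varnothing$ for the root. Each vertex carries a random compact set $J_u\subset\R^d$ of positive diameter $|J_u|$, and we put $L_u=|J_u|/|J_{\pi(u)}|$. Each vertex also carries a random state $X_u\in E\cup\{0\}$, where $E$ is a standard Borel space. The states in $E$, and the vertices in such states, are called \emph{living}. Let $\trib_j$ be generated by the variables $X_u$ and $L_u$ with $\gene{u}\leq j$. We fix $\kappa>0$ and $0<\ub\leq\ob<1$, and we assume the following.
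\begin{enumerate}
\item[(A)] The sets indexed by the sons of $u$ lie in $J_u$ and have disjoint interiors.
\item[(B)] The interior of $J_u$ has Lebesgue measure at least $\kappa|J_u|^d$.
\item[(C)] Given $\trib_j$, the vectors $(X_{ui},L_{ui})_{1\leq i\leq m_j}$, for $\gene{u}=j$, are independent with laws $\lambda_{X_u,j}$. Here $t\mapsto\lambda_{t,j}$ is a given probability kernel from $E\cup\{0\}$ to $(E\cup\{0\})^{m_j}\times[\ub,\ob]^{m_j}$.
\end{enumerate}
The law of $X_\varnothing$ is arbitrary. Along an infinite descending path, the sets $J_v$ shrink to a point. Let $K_u$ be the compact set of the points given by the paths that start at $u$ and contain only living vertices. We study
\[
\Theta=\bigcup_{u\in\etiq}K_u,
\]
with the convention that $\dim\emptyset=-\infty$.

Durand's model, in the general form given in the last section of \cite{Dur}, is the case $\#E=1$. A finite set $E$ accounts for finitely many types of pieces, remembered over finitely many generations. A general $E$ allows the subdivision to depend on the whole ancestral line. We speak of the \emph{dyadic model} when $m_j=2^d$ and the $J_u$ are the closed dyadic subcubes of $[0,1]^d$, so that $\ub=\ob=1/2$.

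\medskip

Suppose that $E$ has $k$ elements. One would expect the dimension to take at most $k$ positive values. This is so for $k=1$, and we prove it for stationary transitions. It would also match the theorem of D.~Blackwell \cite{Bla}, by which an inhomogeneous Markov chain with $k$ states has at most $k$ asymptotic classes. We show that it is false already for $k=2$. We also show that a different rigidity takes its place: \emph{the possible positive values of the dimension always have a finite sum}, and there is no other constraint on the law. For the packing dimension there is no constraint at all.

Several of our tools are classical. Hausdorff measures are compared with flows as in \cite{Fal86,Dur}, and flows are bounded from below by percolation, following R.~Lyons \cite{Lyo90} and \cite{LP,Dur}. Our examples use rare large litters that only a large population can obtain. I.~MacPhee and H.-J.~Schuh \cite{MS} and J.~D'Souza \cite{DS} used this mechanism to build single-type branching processes in varying environment with several rates of growth. For one type, it is ruled out when the number of children is bounded \cite[Theorem 4.14]{Lyo92}. The limit theorems for several types in \cite{BCN,Jones} concern populations that follow their mean, which ours do not.

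\medskip

Section \ref{results} contains the statements. In Section \ref{applic} we derive explicit formulas in three situations, the first of which is that of \cite{Dur}. Section \ref{ancillary} gives the estimates on flows and analyses the family of chains from which all our examples are drawn. The theorems are proved in Section \ref{proofs}.

\section{Statement of the results}\label{results}

Every function on $E$ is extended by the value zero at the state $0$. For $s\geq0$, $j\geq0$ and a bounded measurable $f\geq0$ on $E$, define
\[
A_{s,j}f(t)=\int\sum_{i=1}^{m_j}\ell_i^s f(x_i)\,\lambda_{t,j}(\dd x,\dd\ell)
\qquad\text{and}\qquad
T_{s,j}f=\min(1,A_{s,j}f).
\]
When $E$ is finite, $A_{s,j}$ is a nonnegative matrix. Let
\[
\psi_{s,j}=\lim_{n\uparrow\infty}\downarrow T_{s,j}T_{s,j+1}\cdots T_{s,n}\one
\qquad\text{and}\qquad
Y_{s,j}=\sum_{\gene{u}=j}\psi_{s,j}(X_u).
\]
The functions $\psi_{s,j}:E\to[0,1]$ are deterministic and depend only on first moments. They are nonincreasing in $s$, and dominated convergence gives $\psi_{s,j}=T_{s,j}\psi_{s,j+1}$. Our first result reads the dimension off the states of the chain. It requires no assumption beyond (A)--(C).

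\begin{thm}\label{formula}
With probability one, for every $s>0$,
\[
\left\{\begin{array}{lcl}
s<\dim\Theta & \Longrightarrow & \liminf\limits_{j\to\infty}\frac1j\log Y_{s,j}\geq s\log(1/\ob),\\[3mm]
s>\dim\Theta & \Longrightarrow & \lim\limits_{j\to\infty}Y_{s,j}=0.
\end{array}\right.
\]
Consequently, if $s>0$ is not an atom of the law of $\dim\Theta$, then
\begin{equation}\label{cdf}
\prob(\dim\Theta<s)=\lim_{j\to\infty}\esp\prod_{\gene{u}=j}\bigl(1-\psi_{s,j}(X_u)\bigr).
\end{equation}
\end{thm}

The mass at $-\infty$ is obtained as in \cite[Theorem 2]{Dur}: the event $\{\Theta=\emptyset\}$ is the decreasing limit of the events that $K_u=\emptyset$ for all $u$ of generation $j$.

\medskip

We turn to the structure of the law. Let $\Sigma$ be the set of positive reals in the topological support of the law of $\dim\Theta$. We say that the chain has \emph{rank at most $k$} if, for infinitely many $j$, the living vertices of generation $j$ almost surely take their states in a deterministic set with at most $k$ elements. This holds in particular when $\#E\leq k$. The \emph{sum} of a set of positive reals is the sum of its elements. Put
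\[
\Delta=\frac{\log m}{\log(1/\ob)},
\]
so that $\Delta=d$ in the dyadic model.

\begin{thm}\label{bins}
If the chain has rank at most $k$, then $\Sigma$ can be split into $k$ subsets, each with sum at most $\Delta$. In particular, $\Sigma$ is countable and $\dim\Theta\in\Sigma\cup\{-\infty,0\}$ almost surely.

Conversely, every subset of $(0,d]$ that can be split into $k$ subsets, each with sum at most $d$, is the set $\Sigma$ of a dyadic model of rank at most $k$.
\end{thm}

The examples behind the converse may have infinitely many states. The next theorem is our main result. It settles the case of a finite state space and prescribes the probabilities as well as the values.

\begin{thm}\label{laws}
For a probability measure $\mu$ on $\{-\infty\}\cup[0,d]$, the following assertions are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is the law of $\dim\Theta$ for some model in $\R^d$ with $E$ finite.
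\item[(b)] $\mu$ is the law of $\dim\Theta$ for some dyadic model with $E$ finite.
\item[(c)] $\mu$ is carried by $\{-\infty,0\}\cup S$ for a set $S\subset(0,d]$ with finite sum.
\end{enumerate}
Moreover, every infinite subset of $(0,d]$ with sum at most $d/6$ is the set $\Sigma$ of a dyadic model with $\#E=2$.
\end{thm}

This rigidity does not extend to the packing dimension $\dimP$.

\begin{thm}\label{packing}
Every probability measure on $\{-\infty\}\cup[0,d]$ is the law of $\dimP\Theta$ for some dyadic model with $\#E=2$.
\end{thm}

\begin{rem}
Some finiteness assumption is needed in Theorem \ref{bins}. With $E=[0,d]$, the root may draw a number from any law and pass it on to its descendants, which then build a set of that dimension.
\end{rem}

\begin{rem}
We do not determine the least number of states that produces a given set $\Sigma$. In the dyadic model with two living states, a sum at most $2d$ is necessary, and a sum at most $d/6$ is sufficient for an infinite set.
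\end{rem}

\section{Applications}\label{applic}

The following consequence of Theorem \ref{formula} is used repeatedly:
\begin{equation}\label{test}
\text{a.s., for all }s>0,\qquad
\left\{\begin{array}{lcl}
Y_{s,j}\not\to0 & \Longrightarrow & \dim\Theta\geq s,\\[1mm]
Y_{s,j}\not\to\infty & \Longrightarrow & \dim\Theta\leq s.
\end{array}\right.
\end{equation}
In this section, the supremum of the empty set is zero.

\subsection{One living state}\label{onestate}

Here $A_{s,j}$ is a number $\alpha_{s,j}$, and
\[
\psi_{s,j}=\inf_{n\geq j}\ \prod_{\ell=j}^{n-1}\alpha_{s,\ell}.
\]
Assume that $\alpha_{0,j}>0$ for all $j$ beyond some $j_0$, since $\Theta$ is almost surely empty otherwise. Let $d_*$ be the supremum of the $s>0$ for which $\liminf_n\frac1n\sum_{\ell=j_0}^{n-1}\log\alpha_{s,\ell}>0$.

If $s>d_*$, then all the $\psi_{s,j}$ vanish. If $0<s<d_*$, the products $\prod_{\ell=j_0}^{j-1}\alpha_{s,\ell}$ tend to infinity. Infinitely many of them are therefore not larger than any later one, and $\psi_{s,j}=1$ for the corresponding $j$. When $\Theta\neq\emptyset$, every large generation contains a living vertex. Thus (\ref{test}) gives $\dim\Theta\in\{-\infty,d_*\}$ almost surely, which is the dimension formula of \cite{Dur}.

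\subsection{Uniformly primitive transitions}

The same conclusion holds for several states if they communicate uniformly. Let $\|\cdot\|$ denote the largest row sum of a nonnegative matrix.

\begin{prp}
Let $E$ be finite. Assume that for some $p\geq1$ and $\delta>0$, all the entries of all the products $A_{0,j}\cdots A_{0,j+p-1}$ are at least $\delta$. Put
\[
\rho(s)=\liminf_{n\to\infty}\frac1n\log\|A_{s,0}\cdots A_{s,n-1}\|
\qquad\text{and}\qquad d_*=\sup\{s>0:\rho(s)>0\}.
\]
Then $\dim\Theta\in\{-\infty,d_*\}$ almost surely.
\end{prp}

\begin{proof}
Fix $s>0$, and write $P_{j,n}=A_{s,j}\cdots A_{s,n-1}$ and $a_n=\|P_{0,n}\|$. The entries of $P_{j,j+p}$ are at least $\delta\ub^{sp}$, and $\|A_{s,j}\|\leq m$. Treating $n\geq j+p$ and $n<j+p$ separately, we get $P_{j,n}\one\geq c\|P_{j,n}\|\one$ with $c=\delta\ub^{sp}m^{-2p}$. Hence
\[
c\,a_j\|P_{j,n}\|\leq a_n\leq a_j\|P_{j,n}\|\qquad(j\leq n).
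\]
If $s>d_*$, then $\rho(s)<0$ and $\psi_{s,j}\leq\inf_{n\geq j}\|P_{j,n}\|=0$.

If $s<d_*$, then $a_n\to\infty$, so infinitely many $j$ satisfy $a_j=\min_{i\geq j}a_i$. For such a $j$ and for $j\leq i\leq n$, the vectors $g_i=c(a_j/a_n)P_{i,n}\one$ are bounded by one, and $g_i=A_{s,i}g_{i+1}$ for $i<n$. Thus $T_{s,j}\cdots T_{s,n-1}\one\geq g_j\geq c^2$, and $\psi_{s,j}\geq c^2$. We conclude with (\ref{test}).
\end{proof}

\subsection{Stationary environments}

Suppose now that $\#E=k$ and that the data $(m_j,(\lambda_{t,j})_t)$, for $j\geq0$, are a realization of a stationary ergodic sequence, called the environment. No irreducibility is assumed. For $t\in E$, let
\[
d_j(t)=\sup\Bigl\{s>0:\ \limsup_{n\to\infty}\frac1n\log\bigl(A_{s,j}\cdots A_{s,n-1}\one\bigr)(t)>0\Bigr\}.
\]

\begin{prp}
For almost every environment, $\#\Sigma\leq k$ and, almost surely,
\[
\max(\dim\Theta,0)=\liminf_{j\to\infty}\ \max_{\gene{u}=j}d_j(X_u).
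\]
\end{prp}

\begin{proof}
We first show that $d_j(t)=\sup\{s>0:\psi_{s,j}(t)>0\}$. The inequality $\geq$ follows from $\psi_{s,j}\leq A_{s,j}\cdots A_{s,n-1}\one$ and $\ob<1$.

For the other one, fix a rational $s>0$ and let $E_i=\{t\in E:\psi_{s,i}(t)=0\}$. On $E_i$, the function $A_{s,i}f$ depends only on the restriction of $f$ to $E_{i+1}$. Given $p$, call $i$ bad if $T_{s,i}\cdots T_{s,i+p-1}\one$ takes the value one on $E_i$. By the ergodic theorem, the bad indices have a density $\eps_p$, and $\eps_p\to0$ as $p\to\infty$. Fix $n$, and put
\[
x_i=A_{s,i}\cdots A_{s,n-1}\one,\qquad
y_i=\max\bigl(\{1\}\cup\{x_{i'}(t):i\leq i'\leq n,\ t\in E_{i'}\}\bigr).
\]
We always have $y_i\leq my_{i+1}$. If $i+p\leq n$, a backward induction gives
\[
\min(1,x_i/y_{i+1})\leq T_{s,i}\cdots T_{s,i+p-1}\one\quad\text{on }E_i,
\]
so $y_i=y_{i+1}$ unless $i$ is bad. For $t\in E_j$, the limit superior in the definition of $d_j(t)$ is therefore at most $\eps_p\log m$ for every $p$. This gives $d_j(t)\leq s$, as required.

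Next, let $S$ be a finite set of positive rationals. The least nonzero value of $\psi_{s,j}(t)$, for $s\in S$ and $t\in E$, taken to be one if there is none, is a stationary sequence in $j$. It thus stays bounded away from zero along a subsequence. By Theorem \ref{formula}, for all large $j$ in that subsequence, $Y_{s,j}=0$ if $s\in S$ exceeds $\dim\Theta$, whereas $Y_{s,j}>0$ if $s<\dim\Theta$. The formula follows.

Finally, surround finitely many points of $\Sigma$ by disjoint closed intervals with positive rational endpoints, and let $S$ be the set of these endpoints. For each interval, pick a typical realization whose dimension lies in its interior. For one large $j$ in the subsequence, each interval then contains a value of the function $d_j$. So there are at most $k$ intervals.
\end{proof}

\section{Ancillary results}\label{ancillary}

By (C), the families of states and ratios below the vertices $u$ of generation $j$ are independent given $\trib_j$, with laws that depend only on $X_u$ and $j$. We use this freely.

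\subsection{Flows in random networks}

For $s>0$ and $\gene{u}\leq n$, define $F^n_{s,u}$ by backward induction. It vanishes if $X_u=0$. For a living $u$, it equals one if $\gene{u}=n$, and
\[
F^n_{s,u}=\min\Bigl(1,\sum_iL_{ui}^sF^n_{s,ui}\Bigr)
\]
otherwise. These variables decrease with $n$ to a limit $F_{s,u}$, the maximal flow from $u$ to infinity. The next lemma is essentially in \cite{Fal86,Dur}. We write $\hau^s_\infty$ for the Hausdorff content.

\begin{lem}\label{content}
There is a constant $C\geq1$ such that, for all $u$ and all $s>0$,
\[
\hau^s_\infty(K_u)\leq|J_u|^sF_{s,u}\leq C\,\hau^s_\infty(K_u).
\]
\end{lem}

\begin{proof}
For a living $u$, the set $K_u$ lies in $J_u$ and is the union of the $K_{ui}$. The first inequality, with $F^n_{s,u}$ in place of $F_{s,u}$, follows by backward induction.

For the second, cover $K_u$ by finitely many nonempty open sets $U_p$. We may assume that $|U_p|<|J_u|$ for all $p$. Let $V_p$ be the set of the descendants $v$ of $u$ such that $J_v$ meets $U_p$ and $|J_v|\leq|U_p|<|J_{\pi(v)}|$. These sets $J_v$ lie in a ball of radius $2|U_p|$, and their interiors are disjoint and have measure at least $\kappa(\ub|U_p|)^d$. So $\#V_p\leq C$.

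Every infinite living path from $u$ meets $V=\bigcup_pV_p$. By K\"onig's lemma, there is an $n$ such that every living path from $u$ to generation $n$ does so. A backward induction then yields $|J_u|^sF^n_{s,u}\leq\sum_{v\in V}|J_v|^s\leq C\sum_p|U_p|^s$.
\end{proof}

In particular, $\dim\Theta$ is measurable with respect to the states and the ratios.

\subsection{Percolation on trees}

The expected flow is squeezed between two of the functions $\psi$.

\begin{lem}\label{expected}
Let $0<s<s'$ and $\eps=(1-\ob^{\,s'-s})/m$. For every vertex $u$ of generation $j$,
\[
\eps\,\psi_{s',j}(X_u)\leq\esp[F_{s,u}\mid\trib_j]\leq\psi_{s,j}(X_u).
\]
\end{lem}

\begin{proof}
Jensen's inequality and a backward induction give
\[
\esp[F^n_{s,u}\mid\trib_j]\leq(T_{s,j}\cdots T_{s,n-1}\one)(X_u),
\]
whence the upper bound.

For the lower bound, define $G^n_u$ like $F^n_{s,u}$, but with the recursion
\[
G^n_u=1-\prod_i(1-L_{ui}^sG^n_{ui}).
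\]
This is the probability that a living path from $u$ to generation $n$ remains when each vertex $v$ is kept with probability $L_v^s$. By induction, $G^n_u\leq F^n_{s,u}$. We claim that $\esp[G^n_u\mid\trib_j]\geq\eps\psi_{s',j}(X_u)$. This is clear if $j=n$ or $X_u=0$. Assume it for generation $j+1$, let $u$ be living and put
\[
a=\eps\sum_iL_{ui}^s\psi_{s',j+1}(X_{ui})\leq m\eps.
\]
Conditional independence gives $\esp[G^n_u\mid\trib_{j+1}]\geq1-e^{-a}\geq(1-m\eps)a$. Since $\ob^{\,s'-s}A_{s,j}\geq A_{s',j}$, we obtain
\[
\esp[G^n_u\mid\trib_j]\geq\eps\,\ob^{\,s'-s}A_{s,j}\psi_{s',j+1}(X_u)
\geq\eps A_{s',j}\psi_{s',j+1}(X_u)\geq\eps\psi_{s',j}(X_u).
\]
It remains to let $n\to\infty$.
\end{proof}

\subsection{Chains with gates}\label{gates}

We now describe the chains used in all our examples. They belong to the dyadic model, and the sons of a vertex in state $0$ are in state $0$, so that $\Theta=K_\varnothing$.

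A vertex of generation $j$ \emph{branches at rate} $r\in[0,d]$ if all its sons are living when $\lfloor r(j+1)/d\rfloor>\lfloor rj/d\rfloor$, and only the first one is otherwise. Over $n$ consecutive generations, this multiplies the number of living vertices by a factor between $2^{rn-d}$ and $2^{rn+d}$. A single state branching forever at rate $r$ yields $\dim\Theta=r$, by Section \ref{onestate}.

Fix generations $n_1<n_2<\cdots$, and call the range from $n_i$ to $n_{i+1}$ \emph{stage} $i$. A \emph{gate} consists of a generation strictly inside a stage, a probability $\eta\in(0,1)$ and a rate $r\in(0,d]$. Distinct gates have distinct generations. The living vertices are \emph{resting} or \emph{active}, and they evolve as follows.
\begin{itemize}
\item The first son of a resting vertex is resting. Its other sons are in state $0$, with one exception: if they belong to the generation of a gate, the second son is active with probability $\eta$. We then say that it \emph{passes} the gate.
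\item A vertex that passes a gate, and its living descendants, branch at the rate of that gate until the end of the stage. They are active before generation $n_{i+1}$, and resting at that generation.
\end{itemize}
A vertex that passes a gate thus has a deterministic number of living descendants at the end of the stage, the \emph{yield} of the gate. Only the resting state is used at the generations $n_i$, so the rank is at most one. If the gates of each stage share a common rate, then one active state suffices and $\#E=2$.

\medskip

Let $s_1>s_2>\cdots$ be a finite or infinite sequence of positive reals, and let $(\gamma_a)_{a\geq1}$ be a nonincreasing sequence with limit zero. For each $s_a$ and each stage $i\geq i_a$, where $i_a\geq a$, we take one gate $(a,i)$, said to be of \emph{class} $a$. It has generation $n_{a,i}$, probability $\eta_{a,i}$, rate $r_a\geq s_a$ and yield $M_{a,i}$. Stage $i$ has at most $i$ gates. We assume that $n_i\geq2^i$, that $n_{a,i+1}\geq2n_{a,i}$, and that
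\begin{gather}
M_{a,i}\leq2^{d+\gamma_an_{i+1}},\qquad
\eta_{a,i}M_{a,i}\leq2^{d+\gamma_a(n_{i+1}-n_i)},\label{G1}\\
\eta_{a,i}\leq2^{-\gamma_{a+1}n_i-\sqrt{n_i}},\label{G2}\\
\limsup_{i\to\infty}\frac{\log_2\eta_{a,i}+\gamma_an_i}{n_{a,i}}\leq s_a\leq
\liminf_{i\to\infty}\frac{\log_2(M_{a,i}\eta_{a,i+1})}{n_{a,i+1}-n_{a,i}}.\label{G3}
\end{gather}
Informally, a population that uses the gates of class $a$ has size $2^{\gamma_an_i}$ at generation $n_i$. By (\ref{G2}), it is too small to use a class $b<a$. By (\ref{G3}), its dimension is set by the bottleneck at the gate. Put
\[
\delta_a(i)=\sum_{\ell\geq i}\Bigl(\exp(-M_{a,\ell}\eta_{a,\ell+1})+a\,2^{d\ell}\,\ell!\,2^{-\sqrt{n_\ell}}\Bigr).
\]
By (\ref{G3}) and the growth assumptions, this series converges. Hence $\delta_a(i)$ decreases to zero as $i\to\infty$. It does not involve the opening stages $i_b$.

The next lemma uses Theorem \ref{formula}, whose proof relies only on Lemmas \ref{content} and \ref{expected}.

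\begin{lem}\label{gatelemma}
Under the above assumptions, the following holds.
\begin{enumerate}
\item[(a)] Almost surely, for every living vertex $w$, we have $\dim K_w=s_a$, where $a$ is the least class whose gates are passed by descendants of $w$ in infinitely many stages. If there is no such class, then $\dim K_w=0$.
\item[(b)] Given that $w$ passes the gate $(a,i)$, the probability that $\dim K_w\neq s_a$ is at most $\delta_a(i)$.
\item[(c)] If the root is resting, then $\Sigma=\{s_1,s_2,\ldots\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We condition on the state of $w$ and consider only its descendants. Fix $a\geq1$ and a stage $g$ with $n_g\geq\gene{w}$. For $i\geq g$, let $Z_i$ count the living vertices of generation $n_i$ whose ancestors passed no gate of class less than $a$ from stage $g$ on. By (\ref{G1}), stage $\ell$ multiplies the mean of this number by at most $2^d(\ell+1)2^{\gamma_a(n_{\ell+1}-n_\ell)}$. Therefore
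\begin{equation}\label{first}
\esp[Z_i\mid\trib_{n_g}]\leq2^{d(i-g)}\,i!\,2^{\gamma_a(n_i-n_g)}Z_g .
\end{equation}
In particular, $\esp Z_i\leq2^{\gamma_an_i+o(n_i)}$.

\emph{Upper bound in (a).} Consider the living paths that pass no gate of class less than $a$ from stage $g$ on. The corresponding points are covered by $Z_i$ cubes of side $2^{-n_i}$, so they form a set of dimension at most $\gamma_a$. Those among these paths that pass infinitely many gates of class $a$ give points that lie in infinitely many cubes of vertices passing such gates. For $s>s_a$, (\ref{G3}) shows that
\[
\sum_i\esp[Z_i]\,\eta_{a,i}\,2^{-sn_{a,i}}<\infty,
\]
so these points form a set of dimension at most $s_a$.

Take the union over $g$. The paths for which $a$ is the least class used infinitely often give a set of dimension at most $s_a$. The paths that use each class finitely often give a set of dimension at most $\inf_a\gamma_a=0$. This proves the upper bound. Note also that $K_w\neq\emptyset$, since every living vertex has a living son.

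\emph{Lower bound in (a).} Let $0<s<s_a$. Let $(t_j)$ be the sequence of states along a path that passes the gate of class $a$ in every stage from some point on. Keeping only one matrix entry at each step of the definition of $\psi$, we get
\[
\psi_{s,j}(t_j)\geq\inf_{n\geq j}\ \prod_{\ell=j}^{n-1}A_{s,\ell}(t_\ell,t_{\ell+1}).
\]
Take $j=n_{a,i}$ with $i$ large. The product of the factors between the gates $(a,i')$ and $(a,i'+1)$ is
\[
M_{a,i'}\,\eta_{a,i'+1}\,2^{-s(n_{a,i'+1}-n_{a,i'})},
\]
which is at least one for all $i'\geq i$, by (\ref{G3}). Within such a block, the partial products are at least $2^{-d}$ during the active phase, because $r_a\geq s$. They then decrease until the end of the block. Hence $\psi_{s,j}(t_j)\geq2^{-d}$. If gates of class $a$ are passed in infinitely many stages, we thus have $Y_{s,j}\not\to0$. By (\ref{test}), applied to the chain started at $w$, we get $\dim K_w\geq s$.

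\emph{Proof of (b).} A vertex that passes $(a,\ell)$ has no descendant passing $(a,\ell+1)$ with probability at most $\exp(-M_{a,\ell}\eta_{a,\ell+1})$. Following one such vertex from stage to stage, we deduce from (a) that
\[
\prob(\dim K_w<s_a)\leq\sum_{\ell\geq i}\exp(-M_{a,\ell}\eta_{a,\ell+1}).
\]
If $\dim K_w>s_a$, there is a first stage $\ell>i$ in which a descendant of $w$ passes a gate of class less than $a$. Apply (\ref{first}) with $g=i+1$ and $Z_g=M_{a,i}$. By (\ref{G1}), $\esp Z_\ell\leq2^{d\ell}\ell!\,2^{\gamma_an_\ell}$. By (\ref{G2}), each gate of class less than $a$ in stage $\ell$ has probability at most $2^{-\gamma_an_\ell-\sqrt{n_\ell}}$. A union bound completes the proof of (b).

\emph{Proof of (c).} By (a), $\dim\Theta\in\{0,s_1,s_2,\ldots\}$ almost surely. Choose $i$ with $\delta_a(i)<1$. By (\ref{G2}), the probabilities of all the gates have a finite sum. So, with positive probability, the line of first sons issued from the root produces a vertex $w$ passing $(a,i)$, and no other active son. Then $\Theta$ is the union of $K_w$ and one point, and (b) shows that $s_a$ is an atom. If there are infinitely many classes, (\ref{G1}) and (\ref{G3}) give $s_a\leq2\gamma_a\to0$, so the support contains no other positive point.
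\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{formula}}

As $Y_{s,j}$ is nonincreasing in $s$, it suffices to treat rational values of $s$.

By Lemma \ref{expected} and Markov's inequality, the event $\sum_{\gene{u}=j}F_{s,u}>j^2Y_{s,j}$ has probability at most $j^{-2}$. Almost surely, it occurs for finitely many $j$ only. If $s<\dim\Theta$, then $\dim K_w>s$ for some $w$, and $F_{s,w}>0$ by Lemma \ref{content}. Iterating the inequality $F_{s,u}\leq\ob^{\,s}\sum_iF_{s,ui}$, we get, for all large $j$,
\[
0<F_{s,w}\leq\ob^{\,s(j-\gene{w})}\sum_{\gene{u}=j}F_{s,u}\leq\ob^{\,s(j-\gene{w})}j^2Y_{s,j}.
\]
This proves the first implication.

Now let $0<s<s'$. If $\dim\Theta<s$, all the flows $F_{s,u}$ vanish, by Lemma \ref{content}. Since $F_{s,u}\leq1$, Lemma \ref{expected} and conditional independence give
\[
\prob(\dim\Theta<s\mid\trib_j)\leq\prod_{\gene{u}=j}\bigl(1-\eps\psi_{s',j}(X_u)\bigr)\leq\exp(-\eps Y_{s',j}).
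\]
By L\'evy's zero-one law, the left-hand side tends to one almost surely on the event $\{\dim\Theta<s\}$. So $Y_{s',j}\to0$ on that event, and the second implication follows.

The product in (\ref{cdf}) lies between $1-Y_{s,j}$ and $\exp(-Y_{s,j})$. Thus (\ref{cdf}) follows by dominated convergence.

\subsection{Proof of Theorem \ref{bins}}

Let $s_1>\cdots>s_r$ be points of $\Sigma$. Take $\delta\in(0,s_r/2)$ so small that the intervals $[s_a-\delta,s_a+\delta]$ are disjoint. For each $a$, the event $|\dim\Theta-s_a|<\delta$ has positive probability. Pick a realization $\omega_a$ in it for which Theorem \ref{formula} and the rank condition hold. For all large $j$ and all $a$,
\[
Y_{s_a-\delta,j}(\omega_a)\geq k\,\ob^{\,-(s_a-2\delta)j}
\qquad\text{and}\qquad
Y_{s_a+\delta,j}(\omega_a)\leq1.
\]
Fix such a $j$ at which at most $k$ living states are available. One of these states, say $t_a$, contributes at least a proportion $1/k$ of $Y_{s_a-\delta,j}(\omega_a)$. Let $N_a\in[1,m^j]$ be the number of vertices of generation $j$ in state $t_a$ in the realization $\omega_a$. Then
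\[
m^{-j}\leq\frac1{N_a}\qquad\text{and}\qquad
\psi_{s_a+\delta,j}(t_a)\leq\frac1{N_a}\leq\frac{\ob^{\,-(s_a-2\delta)j}}{N_a}\leq\psi_{s_a-\delta,j}(t_a)\leq1.
\]
Let $I_a$ be the interval with endpoints $1/N_a$ and $\ob^{\,-(s_a-2\delta)j}/N_a$. It lies in $[m^{-j},1]$. The function $s\mapsto\psi_{s,j}(t)$ is nonincreasing, so the intervals $I_a$ with $t_a=t$ have disjoint interiors. Measuring them with $\dd x/x$, we obtain, for each $t$,
\[
\sum_{a:\,t_a=t}(s_a-2\delta)\,j\log(1/\ob)\leq j\log m.
\]
We have split $\{s_1,\ldots,s_r\}$ into $k$ subsets with sums at most $\Delta+2r\delta$. There are finitely many splittings and $\delta$ is arbitrarily small, so one of them has sums at most $\Delta$. Every finite subset of $\Sigma$ thus has sum at most $k\Delta$, and $\Sigma$ is countable. A diagonal argument gives a splitting of $\Sigma$ itself.

\medskip

For the converse, first let $s_1>s_2>\cdots$ be a finite or infinite sequence with sum at most $d$. Take
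\begin{gather*}
\gamma_a=\sum_{b\geq a}s_b,\qquad n_i=2^{i^2},\qquad i_a=a,\\
n_{a,i}=n_i+a,\qquad r_a=\gamma_a,\qquad
\eta_{a,i}=2^{-\gamma_{a+1}n_i-\sqrt{n_i}}.
\end{gather*}
Then $|\log_2M_{a,i}-\gamma_a(n_{i+1}-n_i-a)|\leq d$, which gives (\ref{G1}), and (\ref{G2}) is an equality. As $\gamma_a-\gamma_{a+1}=s_a$ and $n_i=o(n_{i+1})$, both quotients in (\ref{G3}) tend to $s_a$. By Lemma \ref{gatelemma}(c), this chain has $\Sigma=\{s_1,s_2,\ldots\}$.

For a union of $k$ such sequences, use disjoint copies of the state spaces, and choose the state of the root uniformly among the resting states. At most $k$ living states are used at the generations $n_i$.

\subsection{Proof of Theorem \ref{laws}}

Clearly (b) implies (a), and Theorem \ref{bins} shows that (a) implies (c). We prove the last assertion of the theorem, and then that (c) implies (b).

\medskip

\emph{Step 1: two living states.} Let $s_1>s_2>\cdots$ be an infinite sequence with sum at most $d/6$. All the gates will have rate $d$, so that $\#E=2$. They are told apart by their positions in the stage. Put
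\[
\gamma_a=3\sum_{b\geq a}s_b\leq\frac d2,\qquad
\tau_a=2-\frac{2(\gamma_a-s_a)}{d-s_a},\qquad
\theta_a=\gamma_a-s_a\tau_a .
\]
The sequence $\gamma_a-s_a$ is positive and decreasing, so $(\tau_a)$ is an increasing sequence in $(1,2)$. Moreover,
\begin{equation}\label{param}
d(2-\tau_a)=\gamma_a+\theta_a
\qquad\text{and}\qquad
\gamma_{a+1}+s_a<\theta_a<\gamma_a .
\end{equation}
Take
\[
n_i=2^i,\qquad n_{a,i}=\lfloor\tau_a2^i\rfloor,\qquad r_a=d,\qquad\eta_{a,i}=2^{-\theta_a2^i}.
\]
Let $(i_a)$ be any increasing sequence of positive integers such that, for $i\geq i_a$,
\[
2^i<n_{1,i}<\cdots<n_{a,i}<2^{i+1}\qquad\text{and}\qquad s_a2^i\geq2^{i/2}.
\]
By (\ref{param}),
\[
2^{(\gamma_a+\theta_a)2^i}\leq M_{a,i}\leq2^{d+(\gamma_a+\theta_a)2^i},
\]
and (\ref{G1}) and (\ref{G2}) follow. Both numerators in (\ref{G3}) are equal to $s_a\tau_a2^i+O(1)$, and both denominators to $\tau_a2^i+O(1)$. So Lemma \ref{gatelemma} applies, and its part (c) gives the last assertion of the theorem.

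\medskip

\emph{Step 2: choice of the opening stages.} Let $Q(b,a)$ be the probability that $\dim K_w=s_a$, given that $w$ passes the gate $(b,i_b)$. We claim that, for any positive numbers $\eps_a$, the stages $i_a$ can be chosen so that
\begin{equation}\label{Q}
Q(b,b)\geq1-\eps_b
\qquad\text{and}\qquad
Q(b,a)\leq\eps_{\max(a,b)}\quad\text{for }a\neq b.
\end{equation}
If $\delta_b(i_b)\leq\eps_b$, Lemma \ref{gatelemma}(b) gives the first bound, and also the second one for $a<b$.

Let $a>b$, and suppose that $g=\lfloor i_a/3\rfloor$ exceeds $i_{a-1}$. If a descendant of $w$ passes a gate in one of the stages $g,\ldots,i_a-1$, then that gate has a class $c<a$. Apply Lemma \ref{gatelemma}(b) to the first such descendant, ordering the vertices by generation and then lexicographically. The conditional probability that $\dim K_w=s_a$ is then at most $\max_{c<a}\delta_c(g)$.

Otherwise, $w$ has at most $2^{d2^g}$ living descendants at generation $2^{i_a}$, all resting. The set $K_w$ is finite unless one of their lines of first sons produces an active son. By (\ref{G2}), we conclude that
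\[
Q(b,a)\leq\max_{c<a}\delta_c(g)+2^{d2^g}\sum_{\ell\geq i_a}\ell\,2^{-2^{\ell/2}}.
\]
This bound depends neither on $b$ nor on the later opening stages, and it tends to zero as $i_a\to\infty$. Choosing $i_1,i_2,\ldots$ successively, we obtain (\ref{Q}).

\medskip

\emph{Step 3: prescribing the probabilities.} Finite mixtures of laws are realized by taking disjoint copies of the state spaces and a random state at the root. The point masses are realized by the state $0$, or by one state branching at a constant rate. A measure satisfying (c) is a mixture of finitely many point masses and, possibly, of a measure carried by infinitely many positive atoms with sum at most $d/6$. We may therefore assume that $\mu$ is of the latter kind, with atoms $s_1>s_2>\cdots$. Put
\[
h_a=\frac{\mu(\{s_a\})}{\mu([0,s_a])}\in(0,1),
\qquad\text{so that}\qquad
\mu([0,s_a))=\prod_{c\leq a}(1-h_c).
\]
Apply Step 2 with $\eps_c=2^{-c-2}\min_{a,b\leq c}h_a(1-h_b)$.

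We add a third living state, the \emph{seed}, and put the root in that state. The first son of a seed is a seed. Its other sons are in state $0$, except that at generation $n_{b,i_b}$ the second son is active with probability $p_b$. The parameters $p_b$ are to be chosen in the compact convex set
\[
\mathcal{P}=\prod_{b\geq1}\Bigl[0,\frac{1+h_b}2\Bigr].
\]
The vertices launched in this way evolve independently, like vertices passing the gates $(b,i_b)$. Hence $\dim\Theta\in\{0,s_1,s_2,\ldots\}$ almost surely. With $R(b,a)=\sum_{c\leq a}Q(b,c)$, we have
\[
\prob(\dim\Theta<s_a)=\prod_b\bigl(1-p_bR(b,a)\bigr)=\prod_{c\leq a}\prod_b\bigl(1-x_{b,c}(p)\bigr),
\]
where
\[
x_{b,c}(p)=\frac{p_bQ(b,c)}{1-p_bR(b,c-1)}.
\]
It is thus enough to find $p\in\mathcal{P}$ such that $\prod_b(1-x_{b,a}(p))=1-h_a$ for all $a$.

For $b\neq a$ and $p\in\mathcal{P}$, (\ref{Q}) gives
\[
x_{b,a}(p)\leq\frac{2\eps_{\max(a,b)}}{1-h_b}\leq2^{-b-1}h_a.
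\]
So $H_a(p)=\prod_{b\neq a}(1-x_{b,a}(p))$ is continuous on $\mathcal{P}$ for the product topology, and it takes values in $[1-h_a,1]$. Define
\[
z_a(p)=1-\frac{1-h_a}{H_a(p)}\in[0,h_a]
\qquad\text{and}\qquad
\Psi_a(p)=\frac{z_a(p)}{Q(a,a)+z_a(p)R(a,a-1)}.
\]
Since $0\leq\Psi_a(p)\leq h_a/(1-\eps_a)\leq(1+h_a)/2$, the map $\Psi=(\Psi_a)_{a\geq1}$ sends $\mathcal{P}$ continuously into itself. By the Schauder--Tychonoff theorem, it has a fixed point $p$. At this point $x_{a,a}(p)=z_a(p)$, and therefore
\[
\prod_b\bigl(1-x_{b,a}(p)\bigr)=\bigl(1-z_a(p)\bigr)H_a(p)=1-h_a.
\]
The corresponding chain has $\dim\Theta$ distributed according to $\mu$.

\subsection{Proof of Theorem \ref{packing}}

The mass at $-\infty$ is obtained by putting the root in state $0$ with the right probability, and the point mass at $0$ is trivial. So let $\mu$ be a law on $[0,d]$ other than that point mass. Put $p(\sigma)=\mu((\sigma,d])$, and let $\mathcal{R}$ be the set of the rationals $\sigma\in(0,d)$ with $p(\sigma)>0$. Let $(\sigma_i)_{i\geq1}$ be a sequence in $\mathcal{R}$ that takes each value infinitely often.

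\medskip

\emph{Step 1: the chain.} The root is resting and $n_1=1$. Stage $i$ has a single gate, with generation $n_i+1$, rate $\sigma_i$, probability $\eta_i$ and yield $M_i$. Thus $\#E=2$. Let $Z_i$ be the number of living vertices of generation $n_i$, so that $1\leq Z_i\leq N_i$, where $N_i=2^{dn_i}$. Let $B_i$ be the event that some vertex passes gate $i$.

Suppose that the stages before $i$ have been defined. The probability $\prob(B_i)=1-\esp[(1-\eta_i)^{Z_i}]$ increases continuously from zero to one with $\eta_i$. We choose $\eta_i$ so that
\begin{equation}\label{tune}
\prob(B_i)=(1-2^{-i})\,p(\sigma_i).
\end{equation}
We then take $n_{i+1}\geq2n_i+2$ so large that
\begin{equation}\label{long}
M_i\geq4^iN_i
\qquad\text{and}\qquad
2^{-i-3}p(\sigma_i)\frac{M_i}{N_i}\geq\max\bigl(4,\,2^{(\sigma_i-1/i)n_{i+1}}\bigr).
\end{equation}

\medskip

\emph{Step 2: a random variable with law $\mu$.} For $i<i'$, let $q_{i,i'}$ be the probability that a resting vertex of generation $n_{i+1}$ has a descendant passing gate $i'$. Then
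\[
\prob(B_{i'}\mid\trib_{n_{i+1}})=1-(1-q_{i,i'})^{Z_{i+1}}.
\]
We have $Z_{i+1}\leq N_i$ outside $B_i$, and $Z_{i+1}\geq M_i$ on $B_i$. Hence
\begin{equation}\label{twosides}
\prob(B_{i'}\setminus B_i)\leq q_{i,i'}N_i
\qquad\text{and}\qquad
\prob(B_i\setminus B_{i'})\leq\exp(-q_{i,i'}M_i).
\end{equation}
As $M_i\geq4^iN_i$, at least one of these two bounds is at most $2^{-i}$.

If $\sigma_i=\sigma_{i'}$, this and (\ref{tune}) give $\prob(B_i\triangle B_{i'})\leq3\cdot2^{-i}$. So for each $\sigma\in\mathcal{R}$, the events $B_i$ with $\sigma_i=\sigma$ converge in $L^1$ to an event $B^\sigma$ of probability $p(\sigma)$. Moreover, $\prob(B_i\triangle B^{\sigma_i})\leq3\cdot2^{-i}$. By the Borel--Cantelli lemma, almost surely, for all large $i$,
\begin{equation}\label{settle}
B_i\text{ occurs}\quad\Longleftrightarrow\quad B^{\sigma_i}\text{ occurs}.
\end{equation}
Passing to the limit in (\ref{twosides}) also shows that any two of the events $B^\sigma$ are nested, up to null sets. Let $D$ be the supremum of the $\sigma\in\mathcal{R}$ such that $B^\sigma$ occurs, with $D=0$ if there is none. For $x\geq0$, the probability that $D>x$ is the supremum of $p(\sigma)$ over $\sigma>x$, which is $\mu((x,d])$. Thus $D$ has law $\mu$.

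\medskip

\emph{Step 3: $\dimP\Theta\leq D$.} By (\ref{settle}), for large $i$, gate $i$ is passed only if $\sigma_i\leq D$. Between generation $n_i$ and a generation $n\leq n_{i+1}$, the number of living vertices is then multiplied by at most $2^{d+1+D(n-n_i)}$. As $i=o(n_i)$, there are at most $2^{Dn+o(n)}$ living vertices in generation $n$. The upper box dimension of $\Theta$, and hence its packing dimension, is at most $D$.

\medskip

\emph{Step 4: $\dimP\Theta\geq D$.} Fix $\sigma\in\mathcal{R}$, and let $I=\{i:\sigma_i=\sigma\}$. For $i\in I$, let $i^+$ be the next element of $I$ and put $q_i=q_{i,i^+}$. By (\ref{tune}) and (\ref{twosides}),
\[
q_iN_i\geq\prob(B_{i^+})-\prob(B_i)\geq2^{-i-1}p(\sigma).
\]
With (\ref{long}), this gives $q_iM_i\geq16$, and
\[
k_i:=\lceil q_iM_i/4\rceil\geq2^{(\sigma-1/i)n_{i+1}}.
\]

Call every vertex that passes a gate $i\in I$ \emph{$0$-good}. Call it \emph{$(g+1)$-good} if at least $k_i$ of its $M_i$ living descendants of generation $n_{i+1}$ have a $g$-good descendant passing gate $i^+$. We claim that, given the past, such a vertex is $g$-good with probability at least $1/2$. If this holds for $g$ and all $i\in I$, then the number of successful descendants dominates a binomial variable with mean $q_iM_i/2\geq8$. By Chebyshev's inequality, this variable is at least half its mean with probability at least $1/2$. The claim follows for $g+1$.

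These events decrease with $g$. So with conditional probability at least $1/2$, the vertex is \emph{good}, meaning $g$-good for all $g$. On $B^\sigma$, all but finitely many gates $i\in I$ are passed. By L\'evy's zero-one law, a good vertex exists almost surely on $B^\sigma$.

Each generation being finite, a good vertex passing gate $i$ has $k_i$ descendants of generation $n_{i+1}$ that each have a good descendant passing gate $i^+$. Select $k_i$ such good vertices, one below each of these descendants, and iterate. This produces a compact set $K'\subset\Theta$.

Any open set $U$ that meets $K'$ contains, for all large $i\in I$, the cube of a selected vertex passing gate $i$. So $K'\cap U$ meets at least $k_i$ cubes of generation $n_{i+1}$, and its upper box dimension is at least $\sigma$. The packing dimension is the infimum, over countable covers by closed sets, of the largest upper box dimension in the cover \cite[Chapter 3]{Fal03}. By Baire's theorem, one set of any such cover of $K'$ contains a nonempty portion $K'\cap U$. Hence $\dimP K'\geq\sigma$.

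We have shown that $\dimP\Theta\geq\sigma$ almost surely on $B^\sigma$, for every $\sigma\in\mathcal{R}$. Since $\Theta\neq\emptyset$, it follows that $\dimP\Theta=D$ almost surely.

\end{document}
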